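# Superintegrable systems of cylindrical type in magnetic fields: integrals of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all classical systems of cylindrical type with a nonvanishing magnetic field that have a fourth independent integral of motion. The integral is only required to be polynomial in the momenta and single-valued around the axis. Neither its order nor its leading term is prescribed, and separability is not assumed. The systems form five explicit families. Each has a conserved momentum $p_\phi$ or $p_z$ and separates in the cylindrical coordinates. In particular, the non-separable cylindrical systems have no additional integral of any order.

**Key words:** integrability, superintegrability, higher order integrals, magnetic field, cylindrical coordinates

## Introduction

A Hamiltonian system is superintegrable if it has more independent integrals of motion than degrees of freedom. The Kepler problem and the harmonic oscillator are the standard examples; see the review [13]. For natural Hamiltonians on $\mathbb E_3$, the usual pairs of commuting quadratic integrals correspond to separation of variables. This correspondence fails for
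$$H=\tfrac12\big(\vec p+\vec A(\vec x)\big)^2+W(\vec x)$$
with a nonzero magnetic field, and much less is known in that case.

We consider systems of cylindrical type, which have commuting integrals with leading terms $p_\phi^2$ and $p_z^2$. Fournier, Šnobl and Winternitz [5] listed the classical ones. Kubů [7] obtained their quantum versions (see also [9]) and found all systems with an additional first order integral. He also found the classical systems with an additional integral $L^2+\ldots$ or $L_xp_y-L_yp_x+\ldots$, and left the general second order case and higher orders open.

The closest later work is that of Kubů, Marchesiello and Šnobl [8]. They classified the classical *separable* systems with additional integrals of order *at most two* and constructed some higher order examples. Further higher order examples appear in [2], and symmetry algebras of particular quantum systems are studied in [1].

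Here we remove both restrictions in classical mechanics. The result is the Theorem in Section 2.8. Its new content is that the list is complete for all orders and for all systems of cylindrical type. Many individual members are already known from [2, 7, 8, 10].

Several ingredients come from earlier work. Treating a conserved momentum as a parameter is the method of [8, 10]. Ladder functions and the algebraic potentials admitting them were studied in [4, 12, 19], and angular potentials with closed orbits in [15, 16, 17]. The non-separable systems have the quasi-Stäckel form of [11]. Section 2.6 uses leading terms in the spirit of Ziglin [20], and Section 2.7 adapts Poincaré's Fourier series argument.

Chapter 1 contains the definitions, the integrable systems and the determining equations. In Chapter 2 we solve a one-dimensional problem with a parameter and then treat the integrable systems case by case.

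## 1 Integrable systems in cylindrical coordinates

### 1.1 Integrability and superintegrability

We work on $\mathcal D=\{r\in I,\ \phi\in S^1,\ z\in J\}$, where $I\subset(0,\infty)$ and $J\subset\mathbb R$ are open intervals that we may shrink. An *integral* is a polynomial in the momenta that Poisson commutes with $H$. The coefficients of $H$ and of all integrals are analytic on $\mathcal D$, except for poles on finitely many half-planes $\phi=\text{const}$. In particular, they are $2\pi$-periodic in $\phi$. The Hamiltonian is real. Integrals may be complex, since their real and imaginary parts are integrals too.

A system is of *cylindrical type* if it has commuting integrals $p_\phi^2+\ldots$ and $p_z^2+\ldots$, where the dots denote terms of lower order. An integral is *additional* if it is functionally independent of these two and $H$. Equivalently, it does not commute with both of them.

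We identify systems that differ by a Euclidean motion, by a constant added to $H$, or by a gauge transformation. Gauge transformations include constant shifts of $p_\phi$ and $p_z$.

### 1.2 Classical integrable systems

Put $K=\frac12(p_r^2+p_\phi^2/r^2+p_z^2)$. By [5], which uses [3, 14] for the planar systems, every system of cylindrical type with a nonvanishing magnetic field has one of six forms in a suitable gauge. We give the labels used in [7] in brackets.

**A** [3a 1b, 3a 3]. $H=K+p_\phi\big(a(r)+b(z)\big)+V_1(r)+V_2(z)$.

**B** [3a 2, 3a 4]. $H=K+p_z\big(c(r)+b(\phi)/r^2\big)+V_1(r)+V_2(\phi)/r^2$.

**C** [2a]. $H=K+p_\phi a(r)+p_zc(r)+V_1(r)$.

**D** [3a 1a]. $H=\frac12p_r^2+V_1(r)+X_1/(2r^2)+X_2/2$, where
$$X_1=p_\phi^2+T'p_z-\tfrac12T''M-\tfrac14\tilde C_1T^2+C_0T,\qquad X_2=p_z^2+M'p_\phi-\tfrac12TM''-\tfrac14C_1M^2+C_0M .$$
The nonconstant functions $T(\phi)$ and $M(z)$ satisfy
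$$T'^2=Q(T):=CT^3+C_1T^2+C_2T+C_3,\qquad M'^2=CM^3+\tilde C_1M^2+\tilde C_2M+\tilde C_3 .$$

**E** [2b, 3b]. $H=H_\perp+\frac12p_z^2+V_2(z)$, where $a,b,c,\kappa$ are constants with $bc\ne0$ and
$$H_\perp=\tfrac12(p_x^2+p_y^2)+(a+3br^2)p_\phi+\tfrac12r^2(a+br^2)^2-\tfrac12\kappa r^2+cx .$$
The planar integral is $X=4bp_\phi^2-\kappa p_\phi+c\big(p_y-(a+br^2)x\big)$.

**F** [2b, 3b]. $H=H_\perp+\frac12p_z^2+V_2(z)$, where
$$X=p_\phi^2+\beta'p_r+\frac u{r^2}+\frac{\kappa}{\beta^2},\qquad 2H_\perp=p_r^2+\frac{\beta p_\phi}{r^3}+\frac v{r^4}+\frac X{r^2}.\tag{1}$$
Here $u=\frac14(\beta\beta''+2\beta'^2)$, $v=\frac14(3\beta^2+\beta_0)$ and $\kappa=\kappa_0+\kappa_1p_z$, with $\kappa_1V_2=0$. The nonconstant function $\beta(\phi)$ satisfies
$$\beta'^2=-\beta^2-\beta_0+\beta_1\beta^{-2}+\beta_2\beta^{-4}.\tag{2}$$

We remove some overlaps.

- In C we take $c$ nonconstant, since otherwise the system lies in A.
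- In B we assume that $b$ and $V_2$ are not both constant, since otherwise it lies in C.
- In D, if $T''=0$, periodicity forces $M''=C_0=0$, which gives C. So we assume $T''\ne0$. Then $T$ is periodic, because $T'$ is periodic and $T'''=(3CT+C_1)T'$.
- In F, the case $\beta_1=\beta_2=0$ lies in B. Otherwise (2) shows that $\beta$ has no zeros or poles on $S^1$.

### 1.3 Determining equations

Write $H=\frac12\vec p^{\,2}+\vec A\cdot\vec p+V$ and split an integral into homogeneous parts, $Y=\sum_{n\le N}Y_n$. Then
$$\vec p\cdot\nabla Y_n=-\{Y_{n+1},\vec A\cdot\vec p\}-\{Y_{n+2},V\}.$$
The left-hand side is the flat Killing operator, which is of finite type [18]. The derivatives of order $n+1$ of the coefficients of $Y_n$ are therefore constant linear combinations of derivatives of the right-hand side. Descending induction on $n$ gives the following.

**Lemma 1.**

(a) The coefficients of $Y_N$ are polynomials in $x,y,z$. The integrals of order at most $N$ form a finite-dimensional space.

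(b) Consider an algebra of functions on a coordinate box that contains $x,y,z$ and the coefficients of $H$. If it is closed under derivatives and under primitives of closed 1-forms, it contains the coefficients of $Y$.

(c) A local integral continues analytically along every path on which $H$ is analytic. The monodromy fixes leading terms, so it is unipotent. Hence a local integral whose coefficients are algebraic over the meromorphic functions on $\mathcal D$ is an integral on $\mathcal D$.

In cases A–F, part (b) shows that the coefficients of $Y$ are finite sums of products of functions of $r$, of $\phi$ and of $z$. The angular factors can be recovered from values of $Y$ at fixed $r$ and $z$, so they are meromorphic on $S^1$. If $H$ does not depend on $z$, then $\partial_z$ is nilpotent by (a), and $Y$ is polynomial in $z$.

We shall use the following **splitting argument**. Suppose that $Y=\sum_jA_j\otimes B_j$ has the least possible number of terms and that $(D_1\otimes1+1\otimes D_2)Y=0$. Then the spans of the $A_j$ and of the $B_j$ are invariant, and the matrix of $D_1$ is minus the transpose of that of $D_2$. Over an algebraically closed field there are thus eigenvectors with opposite eigenvalues. If $D_1Y\ne0$, then either the eigenvalue can be chosen nonzero, or each span contains an element $G$ with $D_iG\ne0$ and $D_i^2G=0$.

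## 2 Found superintegrable systems

### 2.1 General considerations

Conserved quantities will serve as parameters. Let $\mathbb F$ be the algebraic closure of the field of rational functions in them. An integral with coefficients in $\mathbb F$ yields polynomial integrals when we expand it in a basis over the rational functions and clear denominators. If it is additional, so is one of these.

Let $\mathcal O$ consist of the $\mathbb F$-linear combinations of analytic functions of one variable $x$. For $U\in\mathcal O$ with $U'\neq0$ put
$$h=\tfrac12p^2+U,\qquad D=p\,\partial_x-U'\partial_p .$$
The kernel of $D$ on $\mathcal O[p]$ is $\mathbb F[h]$. For $e_j\in\mathbb F$ write $w_j=\sqrt{2(e_j-U)}$, so that $w_j'=-U'/w_j$. We call $g\in\mathcal O$ *exact* if $DG=C(h)g$ for some $G$ polynomial in $p$ and some polynomial $C\ne0$.

**Lemma 2.**

(a) The equation $DF=gF$ has a nonzero solution polynomial in $p$ if and only if $g=\sum_jn_jw_j'$, with distinct $e_j$ and nonzero integers $n_j$. The sum may be empty.

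(b) The function $g$ is exact if and only if $g=(\Psi(U))'$, where $\Psi$ is a finite linear combination of the functions $U^n$ and $(U-e)^{-1/2-n}$, with $n\ge0$ and $e\in\mathbb F$.

*Proof.* (a) The leading coefficient of $F$ is constant. Each root $p=-w(x)$ of $F$ is an invariant curve, so $\frac12w^2+U$ is constant. Now $D(p\pm w_j)=\pm w_j'(p\pm w_j)$, which proves both implications.

(b) We may take $G=pR(x,h)$. In the variable $u=U$ the equation is $2(h-u)R_u-R=C(h)g/U'$. Expand
$$R/C=\sum_{k\ge0}R_kh^k+\sum_e\sum_{k\ge1}R_{e,k}(h-e)^{-k}.$$
With dots denoting $d/du$, the equation is equivalent to
$$2\dot R_{k-1}=2u\dot R_k+R_k,\qquad 2(u-e)\dot R_{e,k}+R_{e,k}=2\dot R_{e,k+1}\qquad(k\ge1),$$
$$g/U'=-2u\dot R_0-R_0+2\sum_e\dot R_{e,1}.$$
Descending in $k$, we find that the $R_k$ are polynomials and the $R_{e,k}$ are combinations of the powers $(u-e)^{-1/2-n}$. Conversely, start from $R_n=1$ or from $R_{e,n}=(u-e)^{-1/2}$. The recursions then have solutions that are nonzero multiples of single powers, and these give every admissible term. ∎

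We define three classes of nonconstant functions $f$. The sums are finite, the $q_j$ are rational and the $e_j$ are complex constants.

- $\mathcal L$: those with $x-x_0=\sum_jq_j\sqrt{2(f-e_j)}$. An example is $\frac12x^2+c/x^2$.
- $\mathcal E$: those with $x=\Psi(f)$, where $\Psi$ is as in Lemma 2(b) with complex constants. Examples are $x^{1/n}$ and $x^{-2/(2n+1)}$.
- $\mathcal P$: the meromorphic functions on $S^1$ with $\phi-\phi_0=\sum_jq_j\arccos\sqrt{e_j/f}$ locally, where $e_j\neq0$. An example is $1/\cos^2\phi$.

Now let $U$ be polynomial in a single parameter $s$. We call $U$ a *pencil* if $U=\alpha(s)f(x)+\gamma(s)$.

The finitely many elements of $\mathbb F$ that occur in an argument are meromorphic functions on one compact Riemann surface. For generic $x$, an element of $\mathcal O$ is a function on this surface with fixed poles. We call one of its zeros *moving* if it depends on $x$. An element without moving zeros has a fixed divisor, so it has the form $\alpha(s)f(x)$.

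**Lemma 3.** Suppose that $U'\sum_jc_j/w_j\in\mathcal O$, with at least two terms, $0\ne c_j\in\mathbb F$ and distinct $e_j$. Then one of the following holds.

(P) $U=\alpha f+\gamma$ is a pencil, and $e_j=\alpha\epsilon_j+\gamma$ with complex constants $\epsilon_j$.

(Q) There are exactly two terms, and
$$w_{1,2}=\alpha_1\chi\pm\alpha_2/\chi,\qquad U=\gamma-\tfrac12\big(\alpha_1^2\chi^2+\alpha_2^2\chi^{-2}\big).$$
Here $\chi=\chi(x)$ is nonconstant, $\alpha_1,\alpha_2\in\mathbb F$ are nonzero, and $\alpha_1/\alpha_2$ is nonconstant.

*Proof.* At a moving zero of $e_j-U$ of order $d$, the function $U'$ has order $d-1$. If $d=1$, exactly one term of the sum is unbounded there, which is impossible. So all moving zeros are multiple.

It follows that $U'^2/\big((e_1-U)(e_2-U)\big)$ has no pole at a moving zero, since $2(d-1)\ge d$. It has no pole at a fixed point either, because differentiation in $x$ does not lower the order there. Hence it is independent of $s$, and we can write $U'/(w_1w_2)=-\chi'/\chi$ with $\chi=\chi(x)$. Then $(w_1\pm w_2)'=\pm(\chi'/\chi)(w_1\pm w_2)$, which gives the formulas in (Q).

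If $\alpha_1/\alpha_2$ is constant, $U$ is a pencil. Each $(e_j-\gamma)/\alpha$ is then constant, since otherwise $e_j-U$ would have simple moving zeros.

If $\alpha_1/\alpha_2$ is nonconstant, $U$ is not a pencil, so any further $e_3-U$ has a moving zero. This zero is multiple, so $U'=-w_1w_2\chi'/\chi$ vanishes there. Thus $e_3=e_1$ or $e_3=e_2$, a contradiction. ∎

In case (Q) every coefficient of $U$ in powers of $s$ lies in the span of $1,\chi^2,\chi^{-2}$. We write
$$n_1w_1+n_2w_2=N_1\alpha_1\chi+N_2\alpha_2/\chi,\qquad N_{1,2}=n_1\pm n_2 .$$

**Corollary 4.** The following hold for any choice of the coordinate $x$.

(a) If $(\Psi(U))'\in\mathcal O$ and $\Psi$ is not a polynomial, then $U$ is a pencil. If $x=\Psi(U)$, then $U$ is a pencil for every $\Psi$.

(b) If $\sum n_jw_j'=\lambda\in\mathbb F\setminus\{0\}$, then up to an additive function of $s$ the potential has one of the forms
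$$-\frac{\lambda^2x^2}{2n^2}+\alpha x,\qquad -\frac{\lambda^2(x-x_0)^2}{8n^2}+\frac{\alpha}{(x-x_0)^2},\qquad -\lambda^2f(x).$$
Here $n\in\mathbb Z$, $\alpha\in\mathbb F$, $x_0\in\mathbb C$ and $f\in\mathcal L$.

*Proof.* (a) The term $U'(U-e)^{-3/2-n}$ is unbounded at any moving zero of $U-e$. Hence there is no such zero, and $U$ is a pencil. If $\Psi$ is a polynomial and $U'\Psi'(U)=1$, then $U'$ has no moving zero, with the same conclusion.

(b) A single term gives the first form, and (P) gives the third. In case (Q), differentiation gives $N_1\chi''=N_2(1/\chi)''=0$. The functions $\chi$ and $1/\chi$ cannot both be linear. By symmetry we may take $N_2=0$ and $\chi$ linear, which gives the second form. ∎

### 2.2 Case A

Put $\ell=p_\phi$. The radial and axial potentials are
$$U_1=\frac{\ell^2}{2r^2}+\ell a+V_1,\qquad U_2=\ell b+V_2 .$$
The Fourier components of an integral are integrals, so we may assume $Y=e^{im\phi}F(r,z,p_r,p_z,\ell)$. We apply the splitting argument with the parameter $s=\ell$.

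**Subcase $m=0$, nonzero eigenvalue.** Corollary 4(b) applies to both potentials. The coefficient of $\ell^2$ in $U_1$ is $1/(2r^2)$. This excludes the first form and forces $x_0=0$ in the second. It also excludes the third, because the defining sum of $\mathcal L$ would stay bounded as $r\to\infty$ for $f\propto r^{-2}$.

After a gauge transformation we therefore have
$$U_1=\frac{\ell^2}{2r^2}+a\ell+\frac c{r^2}+\frac12\Omega^2r^2,$$
where $a,c$ are constants, $\Omega^2\neq0$ has degree at most one in $\ell$, and $\lambda\in i\mathbb Q\,\Omega$. The three forms of $U_2$ give **family I** of the Theorem. Conversely, Lemma 2(a) provides radial and axial eigenfunctions with commensurable eigenvalues. A product of suitable powers is an integral that does not commute with the axial energy.

**Subcase $m=0$, nilpotent.** The function $1$ is exact for $U_1$. It is also exact for $U_2$, unless $U_2$ is independent of $z$. By Corollary 4(a) both potentials are pencils, which gives **family II**.

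Conversely, $\frac d{dt}(rp_r)=2h_1$, where $h_1=\frac12p_r^2+(\frac12\ell^2+c)/r^2$. Lemma 2(b) gives an axial function $G$ whose time derivative $C$ is conserved and nonzero. For $f=0$ we take $G=z$. Then $Crp_r-2h_1G$ is an additional integral.

**Subcase $m\ne0$.** Since $\dot\phi=\ell/r^2+a+b$, splitting and Lemma 2(a) give an element $\nu\in\mathbb F$ such that
$$\sum n_jw_j'=im\,(b+\nu)\quad\text{for }U_2,\tag{3}$$
$$\sum n_jw_j'=im\,(\ell/r^2+a-\nu)\quad\text{for }U_1.\tag{4}$$

We solve (3) first. If $b$ is constant, we move it into $a$ and set $b=0$. Then either $\nu=0$, or Corollary 4(b) shows that $\nu$ is constant and that $V_2=\nu^2f$ with $f\in\mathcal L$, up to an additive constant. Now let $b'\ne0$.

*One term.* Here $w'=i\mu(b+\nu)$ with $\mu\in\mathbb Q\setminus\{0\}$, and $ww'=-U_2'$. Eliminating $w$ gives
$$\ell=\frac{\mu^2(b+\nu)^3-V_2''(b+\nu)+V_2'b'}{b''(b+\nu)-b'^2}.$$
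If $\nu$ were nonconstant, this rational function of $\nu$ would be independent of $z$. Expand it at $\nu=\infty$. For $b''=0$, the two leading coefficients force $b$ to be constant. For $b''\ne0$, they force $b''$ and $2b+b'^2/b''$ to be constant, and differentiation gives $4b'=0$. So $\nu$ is constant.

Then $w=i(\chi(z)+\xi(\ell))$ and $U_2'=(\chi+\xi)\chi'$, so $\xi$ is linear in $\ell$. Moving a constant from $b$ to $a$, we obtain
$$U_2=\tfrac12\chi^2+(\beta\ell+\delta)\chi,\qquad\chi'=\mu(\nu+\beta\chi).$$

*Case (P).* Differentiating (3) gives $b'=\sqrt{\alpha(\ell)}\,G(z)$ for some $G$. This is impossible, since $\alpha$ is nonconstant.

*Case (Q).* Here $imb'=N_1\alpha_1\chi''+N_2\alpha_2(1/\chi)''$, and $\alpha_1^2,\alpha_2^2$ have degree at most one in $\ell$. If both were nonconstant, then $1,\alpha_1,\alpha_2$ would be linearly independent and $b'$ would vanish. We may thus take $\alpha_1=i$ and $b=\beta/\chi^2$, and then $N_2(1/\chi)''=0$.

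If $N_2\ne0$, then $1/\chi$ and $b'$ are linear in $z$, whereas $\chi''\propto(z-z_0)^{-3}$. This is impossible, so $N_2=0$. Hence $\nu$ is constant and
$$U_2=\tfrac12\chi^2+(\beta\ell+\delta)/\chi^2,\qquad\chi'=(m/N_1)(\nu+\beta/\chi^2).$$

In all cases $\nu$ is constant, so the next lemma applies.

**Lemma 5.** Suppose that (4) holds with $m\ne0$ and constant $\nu$. Then after a gauge transformation $a$ is constant, and up to an additive constant either
$$V_1=\tfrac12\omega^2r^2\ \text{ and }\ \nu\in a+\mathbb Q\omega,\qquad\text{or}\qquad V_1=\kappa/r\ \text{ and }\ \nu=a .$$

*Proof.* Put $\tilde a=a-\nu$. The sum in (4) is not empty.

*One term.* We have $w=i\mu(-\ell/r+\mathcal A+\xi(\ell))$ with $\mathcal A'=\tilde a$. Therefore
$$-\ell^2/r^3+\ell\tilde a'+V_1'=\mu^2(-\ell/r+\mathcal A+\xi)(\ell/r^2+\tilde a).$$
If $r^2\tilde a$ is constant, we gauge $\tilde a$ to zero and take $\mathcal A=0$. Then $\mu^2=1$ and $\ell\xi$ is constant, so $V_1=\kappa/r$.

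Otherwise $\xi$ is a polynomial of degree at most one, and we absorb its constant term in $\mathcal A$. The $\ell^2$ terms give $\mu^2=1$ and $\xi=0$. The $\ell$ terms give $\mathcal A=\omega r+c/r$. After the shift of $\ell$ by $c$, we have $\tilde a=\omega$ and $V_1=\frac12\omega^2r^2$.

*Case (P).* Here $U_1=\alpha(\ell)/r^2+\gamma(\ell)$, and $\ell/r^2+\tilde a$ is $\sqrt\alpha$ times a function of $r$. Thus $\tilde a=c/r^2$ and $\alpha=\frac12(\ell+c)^2$, which is the case $\kappa=0$.

*Case (Q).* We have
$$im(\ell/r^2+\tilde a)=N_1\alpha_1\chi'+N_2\alpha_2(1/\chi)',$$
so $1/r=k_1\chi+k_2/\chi+k_3$. Since $r^{-2}$ lies in the span of $1,\chi^{\pm2}$, we get $k_3=0$.

Suppose that $k_1k_2\ne0$. Then $N_1N_2\neq0$, and $r^{-2},\tilde a$ form a basis of the span of $\chi',(1/\chi)'$. Hence $r^2\tilde a=(k_4\chi^2+k_5)/(k_1\chi^2-k_2)$ is nonconstant. As a rational function of $\chi$, $\tilde a$ then has a pole at $\chi^2=k_2/k_1$. This contradicts the fact that $\tilde a$ lies in the span of $1,\chi^{\pm2}$.

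We may therefore take $\chi=1/r$. Then $\tilde a=\tilde a_0+c/r^2$, $\alpha_1^2=-(\ell+c)^2$, $\alpha_2=i\omega$ is constant, and $m\tilde a_0=N_2\omega$. ∎

We have obtained **family III** for $b=0$ and **family IV** for $b'\neq0$.

To see that these systems have additional integrals, put $P=p_x+ip_y$ and $\zeta=x+iy$. For the oscillator, $Z_\pm=P\pm i\omega\zeta$ satisfy $\dot Z_\pm=i(a+b\pm\omega)Z_\pm$. For $V_1=\kappa/r$, the function $Z=\ell P+i\kappa\zeta/r$ satisfies $\dot Z=i(a+b)Z$. Replacing $i$ by $-i$ in these functions reverses the sign of the factor. Products of them thus give a function with $\dot Z=im(\nu+b)Z$ for some $m\neq0$.

In family III we multiply a power of $Z$ by an axial eigenfunction from Lemma 2(a), which is unnecessary if $\nu=0$. In family IV we use
$$F=p_z+i(\chi+\beta\ell+\delta),\qquad\dot F=i\chi'F,$$
or
$$F=(p_z+i\chi)^2+2(\beta\ell+\delta)/\chi^2,\qquad\dot F=2i\chi'F,$$
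again with either sign of $i$. A product of suitable powers of $Z$ and $F$ is conserved and does not commute with $p_\phi$.

For example, with $\chi=(-\frac32\beta z)^{1/3}$, the system $H=K+\frac12\chi^2+(\beta p_\phi+\delta)/\chi^2$ has the cubic integral
$$(p_x+ip_y)\big[(p_z+i\chi)^2+2(\beta p_\phi+\delta)/\chi^2\big].$$
Its axial powers $z^{\pm2/3}$ are reminiscent of Holt's potential [6].

### 2.3 Case B

Put $k=p_z$, $U=kb+V_2$ and $X=\frac12p_\phi^2+U$. The radial potential is $U_1=X/r^2+kc+V_1$. On functions independent of $z$ the time derivative is $D_r+r^{-2}D_\phi$. The integrals commuting with $X$ and $k$ are the polynomials in $H,X,k$.

**Additional integrals independent of $z$.** We split with respect to $r^2D_r$ and $D_\phi$. On the radial side we fix a generic $k$ and use the parameter $s=X$ and the coordinate $x=1/r$.

In the nilpotent case $x=\Psi(U_1)$. By Corollary 4(a), $U_1=\alpha x^2+\gamma$. But $(U_1-\gamma)^{1/2}$ is not of the form $\Psi(U_1)$, so this case does not occur.

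For a nonzero eigenvalue $\lambda$, Corollary 4(b) shows that $c$ and $V_1$ lie in the span of $1,r^{-2},r^t$, where $t=-1$ or $t=2$. We move the $r^{-2}$ terms into $U$ and remove the constants. Then
$$U_1=X/r^2+(\mu k+\mu_0)r^t,\qquad\lambda=in\sigma,\qquad\sigma=\sqrt{2X},\qquad 0\neq n\in\mathbb Z .$$

It remains to solve $D_\phi B=in\sigma B$. We may take $B$ polynomial in $p_\phi,\sigma,k$. Put $\zeta=\sigma+p_\phi$, so that $\sigma-p_\phi=2U/\zeta$, and factorize
$$B=B_0(\phi)\,\zeta^{d_0}\prod_j(\zeta-\zeta_j(\phi)).$$
Each nonzero root is an invariant curve. Hence $\zeta_j=\sigma_j+w_j$, where $\sigma_j$ is algebraic in $k$ and $w_j^2=\sigma_j^2-2U$. Moreover,
$$D_\phi\log\zeta=-\frac{U'}\zeta,\qquad D_\phi\log(\zeta-\zeta_j)=\frac{U'}{2w_j}\Big(1+\frac{\sigma_j-w_j}{\zeta}\Big).$$
The coefficient of $\zeta$ in the equation gives $B_0'=inB_0$. The coefficient of $\zeta^{-1}$ then gives $4inU=U'(d+\sum n_j\sigma_j/w_j)$, with integers $d,n_j$ and distinct nonzero $\sigma_j^2$.

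For real $k$, add this identity to its complex conjugate. Linear independence of distinct square roots gives $d=0$. Thus
$$4inU=U'\sum_jn_j\sigma_j/w_j .\tag{5}$$
Integrating, we see that $U(\cdot,k)\in\mathcal P$. We now determine the dependence on $k$.

*One term.* Here $U=\alpha/\cos^2q(\phi-\phi_0)$. Its poles are poles of $b$ or $V_2$, so $\phi_0$ is independent of $k$.

*Case (P).* Write $U=\alpha(f+\tau)$. Equation (5) becomes
$$4in(f+\tau)=f'\sum n_j\sqrt{(\epsilon_j+\tau)/(\epsilon_j-f)}.$$
The right-hand side branches at $\tau=-\epsilon_1$, so $\tau$ is constant and can be absorbed in $f$.

*Case (Q).* Equation (5) becomes $\chi'=\chi^2U/(\gamma_1\chi^2+\gamma_2)$ with $\gamma_i\in\mathbb F$. This rational function of $\chi^2$ is independent of $k$. Its numerator is quadratic in $\chi^2$, and the ratio of its extreme coefficients is nonconstant. The fraction must therefore cancel, so $\chi'=c_1\chi^2+c_2$ with $c_1c_2\neq0$. Hence $\chi\propto\tan q(\phi-\phi_0)$, and $U$ is a combination of $\cos^{-2}q(\phi-\phi_0)$ and $\sin^{-2}q(\phi-\phi_0)$. Periodicity gives $2q\in\mathbb Z$.

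This is **family V**. Conversely, put $\kappa=\mu k+\mu_0$. The radial functions
$$\sigma p_r+i(\sigma^2/r+\kappa)\quad(t=-1),\qquad(p_r+i\sigma/r)^2+2\kappa r^2\quad(t=2)$$
have logarithmic time derivatives $-i\sigma/r^2$ and $-2i\sigma/r^2$, respectively.

For $U=\alpha(k)f$ with $f\in\mathcal P$, we have
$$D_\phi\log\frac{\sigma_jp_\phi+\sigma w_j}{\sqrt U}=-\frac{\sigma U'\sigma_j}{2Uw_j}.$$
By (5), a product of such factors has an eigenvalue in $i\mathbb Q\sigma\setminus\{0\}$. For $U=\alpha/\cos^2(n\phi/2)+\beta/\sin^2(n\phi/2)$, the function $G=X\cos n\phi-\alpha+\beta$ satisfies $D_\phi^2G=-n^2\sigma^2G$, so $D_\phi G+in\sigma G$ is an eigenfunction. For $U=0$ we use $e^{i\phi}$ with $\sigma=p_\phi$. Products of radial and angular factors give additional integrals, which are single-valued by Lemma 1(c).

**The remaining possibility.** Suppose that there is an additional integral, but none independent of $z$. Differentiating in $z$, we obtain an integral $Y=Cz+Y_0$, where $C\ne0$ is a polynomial in $H,X,k$. The integral $\{Y,X\}$ is independent of $z$. It therefore equals $C\rho$, with $\rho$ rational in $H,X,k$. Thus
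$$D_\phi Y_0=C(\rho-b),\qquad D_rY_0=-C\,(k+c+\rho/r^2).\tag{6}$$

The function $1$ is not exact for $U$, because $\phi=\Psi(U)$ contradicts periodicity. Comparing two values of $H$ in the first equation, we conclude that $\rho$ is independent of $H$. The second equation then gives
$$k+c+\rho/r^2=(\Psi(U_1))'.\tag{7}$$

Suppose that $\Psi$ is a polynomial, and let $X\to\infty$. The leading coefficient on the right is $r^{-3}$ times a nonzero polynomial in $r^{-2}$, so it is odd in $r$. On the left it is a multiple of $r^{-2}$ or a function $k+c+\rho_0(k)/r^2$. The latter is odd for at most one $k$.

So for generic $k$, $\Psi$ is not a polynomial, and $U_1$ is a pencil by Corollary 4(a). We can therefore normalize $c=V_1=0$. For $U_1=X/r^2$ the function $1$ is exact and $r^{-2}$ is not, so $\rho=0$.

Now (6) says that $b$ is exact for $U=kb+V_2$. It is nonzero, since the field does not vanish. It is nonconstant, since $1$ is not exact. Take the part of the first equation in (6) of highest degree, giving $k$ and $p_\phi^2$ the same degree. This shows that $b$ is exact for the potential $b$ itself, that is,
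$$b=b'\,\Psi'(b).$$

This equation has no nonconstant periodic solution. At a pole of order $n$ we would have $|\Psi'(b)|\asymp|b|^{-1/n}$. But for large $b$, $\Psi'(b)$ is either bounded away from zero or $O(|b|^{-3/2})$. So $b$ has no pole, and it has a nonzero maximum or minimum. At that point $b'\Psi'(b)$ either vanishes or is unbounded, a contradiction.

### 2.4 Case C

Consider a nonzero integral with Fourier index $m\ne0$. Its top coefficient in $z$ leads, for generic $k=p_z$, to (4) with $\nu=0$ and with $V_1$ replaced by $kc+V_1$. By Lemma 5, $a$ is constant after a gauge transformation. Up to constants, $kc+V_1$ is $\frac12\omega_k^2r^2$ or $\kappa_k/r$. Since $c$ is nonconstant, $\omega_k$ or $\kappa_k$ varies with $k$, and the condition on $\nu$ forces $a=0$. This is family V with $U=0$.

For $m=0$, the integrals independent of $z$ are polynomials in $H,p_\phi,p_z$. An additional integral would give one that is linear in $z$, and then (7) would hold with $\rho=0$. The argument following (7) applies with the parameter $p_\phi$ in place of $X$. It shows that $c$ is constant, contrary to our assumption.

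### 2.5 Case D

Suppose that $Y$ is additional, and put $\delta_i=\{\cdot,X_i\}$. Fix a generic value of $H$ and use $X_1,X_2$ as parameters. For each $r$, $Y$ restricts to a function $Y_r$ on the level surface $\Sigma$ of $X_1,X_2$ in the space $(\phi,z,p_\phi,p_z)$. It satisfies
$$2p_r\,\partial_rY_r=-(r^{-2}\delta_1+\delta_2)Y_r .$$

By Lemma 1, the derivatives $\partial_r^nY_r$ at a fixed $r$ span a finite-dimensional space over $\mathbb F$. So $Y_r$ is annihilated by an element of $\mathbb F[\delta_1,\delta_2]$ whose principal part is a power of $r^{-2}\delta_1+\delta_2$. The functions $Y_r$ for nearby $r$ differ by the commuting flows of the $\delta_i$, so they have the same annihilator. Two values of $r$ give coprime principal parts. Hence $\mathbb F[\delta_1,\delta_2]Y_r$ is finite-dimensional.

The operators $\delta_i$ do not both vanish on this space. It therefore contains an element $G\ne0$ with either $\delta_iG=c_iG$ or $\delta_iG=c_i$, where $(c_1,c_2)\neq(0,0)$ are algebraic in $X_1,X_2$. Accordingly, $d\log G$ or $dG$ equals
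$$\vartheta=\sum_ic_i\,\partial_{X_i}(p_\phi\,d\phi+p_z\,dz)=\frac{(2c_1p_z-c_2T')\,d\phi+(2c_2p_\phi-c_1M')\,dz}{4p_\phi p_z-T'M'} .$$
The periods of $\vartheta$ lie in $2\pi i\mathbb Z$ in the first case and vanish in the second.

Put $X_2=k^2$ and $X_1=k\xi$, and let $k\to\infty$. Then $p_z\sim k$ and $p_\phi\sim k^{1/2}P$, where $P^2=\xi-T'(\phi)$. On $z=\text{const}$,
$$\vartheta=k^d\Big(\frac{a_1-a_2T'}{P}+o(1)\Big)d\phi,$$
with $(a_1,a_2)\ne(0,0)$ algebraic in $\xi$. For a cycle on the curve $P^2=\xi-T'$ put $\Pi=\oint P\,d\phi$. The period of the leading term is
$$2(a_1-a_2\xi)\Pi'+a_2\Pi .$$

This expression vanishes for every cycle, except possibly when $\vartheta=d\log G$ and $d=0$. In that exceptional case it is independent of $\xi$, and also $a_2=0$. Indeed, $a_2\neq0$ would make the $dz$ component of $\vartheta$ grow like $k^{1/2}$. But $G$ has a Puiseux expansion in $1/k$, so $\partial_z\log G$ is bounded at generic points.

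In every case, the ratio of two nonzero periods $2\Pi'=\oint d\phi/P$ is therefore independent of $\xi$. We show that this is false.

*Suppose that $T$ has no pole on $S^1$.* The maximum of $T'$ is nondegenerate. Otherwise $Q'(T)=Q''(T)=0$ there, and $Q$ would have at most one real root, whereas both $\min T$ and $\max T$ are roots. As $\xi$ decreases to $\max T'$, the period over $S^1$ diverges. The period around the two merging turning points has a finite nonzero limit.

*Suppose that $T$ has a pole $\phi_0$ on $S^1$.* The pole is double, so $T'$ has a triple pole. As $\xi\to\infty$, the period over $S^1$, with detours around the poles, is asymptotic to $2\pi\xi^{-1/2}$. The period around $\phi_0$ and one neighbouring turning point is asymptotic to a nonzero multiple of $\xi^{-5/6}\int_0^1t^{3/2}(1-t^3)^{-1/2}dt$.

Both alternatives give a contradiction, so case D has no additional integral.

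### 2.6 Case E

Put $D=\{\cdot,H_\perp\}$. By Lemma 1 and splitting, the values of an integral $Y$ at fixed $(z,p_z)$ span a finite-dimensional $D$-invariant space of polynomials in $x,y,p_x,p_y$. Let $\mathcal R$ be the ring of all polynomials that lie in such spaces.

Give $x,y$ weight 1 and $p_x,p_y$ weight 3. The top weight part of $H_\perp$ is
$$H_0=\tfrac12(p_r^2+p_\phi^2/r^2)+3br^2p_\phi+\tfrac12b^2r^6 .$$
The operator $D_0=\{\cdot,H_0\}$ raises the weight by 2. An element $G\in\mathcal R$ is annihilated by a monic polynomial in $D$. Its top weight part $G_0$ is therefore annihilated by a power of $D_0$.

By Lemma 5, the integrals of $H_0$ are independent of $\phi$, so they are polynomials in $H_0$ and $p_\phi$. The radial potential of $H_0$ is not a pencil, so $1$ is not exact for it. Averaging over $\phi$, we see that no nonzero integral of $H_0$ lies in the image of $D_0$. Hence $D_0G_0=0$ and $G_0\in\mathbb C[H_0,p_\phi]$.

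The elements of $\mathcal R$ of weight at most $N$ thus form a space of dimension $O(N^2)$. It follows that any three elements of $\mathcal R$ are algebraically dependent. Since $H_\perp,X\in\mathcal R$, every element of $\mathcal R$ commutes with both. So $Y$ is not additional.

### 2.7 Case F

By Lemma 1, the coefficients of an integral are polynomials in $r^{\pm1}$ and $\log r$, analytic in $\phi\in S^1$. We first fix $\kappa$ and study the planar system (1) on the level set $H_\perp=E$, $X=\ell^2$, with $\ell$ large.

**The actions.** Put $p_\phi=\ell P$, $p_r=-i\ell R/r$, $\epsilon=1/(\ell r)$ and $e=2Er^2/\ell^2$. Then (1) becomes
$$P^2=1+i\beta'\epsilon R-u\epsilon^2-\kappa/(\ell\beta)^2,\qquad R^2=1-e+\beta\epsilon P+v\epsilon^2 .$$
There is a holomorphic solution with $P,R\approx1$ near the complex torus $|r|=1$, $\phi\in S^1$. The form $dS=p_rdr+p_\phi d\phi$ is closed. Let $2\pi j_1$ and $2\pi j_2$ be its periods in $r$ and in $\phi$. Each $j_i$ is $\ell$ times a power series in $\eta=2E/\ell^4$ and $\kappa/\ell^2$.

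For $E<0$ we can move the $\phi$-cycle along real $r$ to $r=\infty$. Writing $\langle\cdot\rangle$ for the mean over $S^1$, we get
$$j_2=\ell\,\big\langle\big(1-\sqrt\eta\,\beta'-\kappa/(\ell\beta)^2\big)^{1/2}\big\rangle .\tag{8}$$

We compute $j_1$ for $\kappa=0$ at a point where $\beta'=0$. There $R=(N-e)^{1/2}$ with $N=1+\beta\epsilon(1-u\epsilon^2)^{1/2}+v\epsilon^2$. The coefficient of $\epsilon^2$ in $N^{-1/2}$ is $\frac38\beta^2-\frac12v=-\beta_0/8$. By (2), $4\beta^2u=\beta_1-2\beta_0\beta^2-3\beta^4$ at this point. The coefficient of $\epsilon^4$ in $N^{-3/2}$ is therefore
$$\tfrac{15}8(v^2-\beta^2u)-\tfrac{105}{16}\beta^2v+\tfrac{315}{128}\beta^4=\tfrac{15}{128}(\beta_0^2-4\beta_1).$$
Hence, for $\kappa=0$,
$$\frac{j_1}\ell=1+\frac{\beta_0}{16}\eta-\frac{15(\beta_0^2-4\beta_1)}{1024}\eta^2+\ldots,\qquad\frac{j_2}\ell=1-\frac{\langle\beta'^2\rangle}8\eta-\frac{5\langle\beta'^4\rangle}{128}\eta^2+\ldots$$

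**These two series differ.** Put $m_n=\langle\beta^{2n}\rangle>0$. Averaging $(\beta^{2n+1}\beta')'$ and using (2) gives
$$(2n+2)m_{n+1}+(2n+1)\beta_0m_n=2n\beta_1m_{n-1}+(2n-1)\beta_2m_{n-2}.$$
The cases $n=1,0,-1,-2$ yield
$$\Delta_1:=\langle\beta'^2\rangle+\tfrac12\beta_0=\beta_1m_{-1}+\tfrac32\beta_2m_{-2},$$
$$\Delta_2:=\langle\beta'^4\rangle-\tfrac38(\beta_0^2-4\beta_1)=-\big(\tfrac{27}{20}\beta_2+\tfrac85\beta_0\beta_1\big)m_{-1}+\big(\tfrac15\beta_1^2-\tfrac{81}{40}\beta_0\beta_2\big)m_{-2}.$$
Equality of the series would require $\Delta_1=\Delta_2=0$.

Write $\beta^4\beta'^2=-\prod_{i=1}^3(\beta^2-\gamma_i)$. Since $\beta$ is periodic and nonconstant, we have $\gamma_3\le\gamma_2\le\beta^2\le\gamma_1$ and $\gamma_2>0$. Also $\beta_2=\gamma_1\gamma_2\gamma_3$ and $\beta_1=-\sum_{i<j}\gamma_i\gamma_j$.

If $\beta_2\ge0$, then $\beta_1\beta^2+\frac32\beta_2<0$, so $\Delta_1<0$. If $\beta_2<0$ and $\Delta_1=0$, then $\beta_1>0$ and $\beta_0<0$, and
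$$\Delta_2=\frac{m_{-2}}{40\beta_1}\big(81\beta_2^2+15\beta_0\beta_1\beta_2+8\beta_1^3\big)>0 .$$
Thus $j_1/j_2$ is nonconstant for $\kappa=0$.

Let $\mathcal J=j_{1,E}\,j_{2,X}-j_{2,E}\,j_{1,X}$. We have $j_i(t^4E,t^2X,\kappa)=t\,j_i(E,X,\kappa/t^2)$. Letting $t\to\infty$, we find for every $\kappa$ that $\mathcal J\not\equiv0$, and that
$$\lambda\mathcal J=i\,(n'j_{2,X}-nj_{1,X}),\qquad \lambda\in\mathbb C,\quad n,n'\in\mathbb Z,\tag{9}$$
holds identically only if $\lambda=n=n'=0$. Indeed, the left-hand side is $O(t^{-4})$ and the right-hand side scales like $t^{-1}$. So the right-hand side vanishes at $\kappa=0$, which forces $n=n'=0$.

**Eigenfunctions.** Put $D=\{\cdot,H_\perp\}$. Let $B\ne0$ be a planar polynomial in the momenta and $r^{\pm1}$, with coefficients analytic on $S^1$, such that $DB=\lambda B$. We claim that $\lambda=0$ and $B\in\mathbb C[H_\perp,X]$.

On the level set, $B=e^{\lambda S_E}g(S_X)$, where $2\ell S_X\approx\phi-i\log r$. The function $g$ is holomorphic in a strip. Periodicity in $\phi$ gives a Fourier expansion
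$$g=\sum g_ne^{\mu_nS_X},\qquad\lambda j_{2,E}+\mu_nj_{2,X}=in .$$
If $g_n\ne0$, single-valuedness in $r$ gives $\lambda j_{1,E}+\mu_nj_{1,X}=in'$ for some integer $n'$. Eliminating $\mu_n$ gives (9). For generic $(E,X)$ this forces $\lambda=n=0$. So $B$ is an algebraic function of $E$ and $X$.

For fixed $(r,\phi)$, the map $(p_r,p_\phi)\mapsto(E,X)$ is finite. It branches only over the image of the conic $4r^3p_rp_\phi=\beta\beta'$. For generic $\phi$ this image is an irreducible curve with an asymptotic branch $X^2\sim2E\beta'^2$, so it varies with $\phi$. The branch curve of $B(E,X)$ lies in all these curves and is therefore empty. Hence $B$ is a polynomial in $E,X$, as claimed.

Let $\partial_L$ denote formal differentiation with respect to $\log r$. It is nilpotent and commutes with $D$ and with $\{\cdot,X\}$.

**Subcase $\kappa_1=0$.** The values of an integral at fixed $(z,p_z)$ generate a finite-dimensional space invariant under $D$ and $\partial_L$. By the claim, $D$ is nilpotent on it. Suppose that this space is not contained in $\mathbb C[H_\perp,X]$. Then it contains an element $B\notin\mathbb C[H_\perp,X]$ for which $c_1=DB$ and $\partial_LB$ lie in $\mathbb C[H_\perp,X]$. By the claim, $c_2=\{B,X\}$ lies there as well.

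On the level set, $dB=c_1dS_E+c_2dS_X$. The two periods give
$$c_1j_{2,E}+c_2j_{2,X}=0,\qquad c_1j_{1,E}+c_2j_{1,X}=i\,\partial_LB .$$
In the second equation the left-hand side is odd in $\ell$ and the right-hand side is even, so both vanish. As $\mathcal J\not\equiv0$, we get $c_1=c_2=0$. The claim now gives $B\in\mathbb C[H_\perp,X]$, a contradiction.

**Subcase $\kappa_1\ne0$.** Put $k=p_z$. By the claim, the integrals free of $z$ and $\log r$ lie in $\mathbb C[H,X,k]$. If there is an additional integral, there is an integral $Y\notin\mathbb C[H,X,k]$ for which $c_3=\partial_zY$ and $\partial_LY$ lie in this ring. Then $c_2=\{Y,X\}$ lies in it too.

The same period and parity argument gives $c_2j_{i,X}+c_3j_{i,k}=0$ for $i=1,2$, with derivatives taken at fixed $H$. Now $j_1=\ell+O(\ell^{-3})$, and (8) gives $j_2=\ell-\kappa m_{-1}/(2\ell)+O(\ell^{-3})$. The determinant of this linear system is asymptotic to $-\kappa_1m_{-1}/(4\ell^2)\neq0$. Hence $c_2=c_3=\partial_LY=0$, a contradiction.

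Case F therefore has no additional integral.

### 2.8 Summary

Sections 2.2–2.7 prove the following result. The classes $\mathcal L,\mathcal E,\mathcal P$ are those of Section 2.1. The numbers $q$ and $q'\ne0$ are rational, and $n$ is a nonzero integer. The other constants are arbitrary, provided that $H$ is real.

**Theorem.** *A classical system of cylindrical type with a nonvanishing magnetic field has an additional integral, polynomial in the momenta of any order, if and only if it belongs to one of the following families, up to the identifications of Section 1.1.*

**I.** $H=K+ap_\phi+c/r^2+\frac12\Omega^2r^2+U$, *where $\Omega^2=\mu p_\phi+\mu_0\not\equiv0$ and $U$ is one of*
$$\Omega^2f(z)\ \ (f\in\mathcal L),\qquad\tfrac12q'^2\Omega^2z^2+(\beta p_\phi+\delta)z,\qquad\tfrac12q'^2\Omega^2z^2+\frac{\beta p_\phi+\delta}{z^2}.$$

**II.** $H=K+ap_\phi+c/r^2+(\beta p_\phi+\delta)f(z)$, *where $f\in\mathcal E$ or $f=0$.*

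**III.** $H=K+ap_\phi+V_1(r)+V_2(z)$, *where either $\nu=0$ and $V_2$ is arbitrary, or $V_2=\nu^2f$ with $f\in\mathcal L$.*

**IV.** $H=K+ap_\phi+V_1(r)+\frac12\chi^2+(\beta p_\phi+\delta)\chi^t$, *where $t\in\{1,-2\}$, $\beta\ne0$, and $\chi(z)$ is a nonconstant solution of* $\chi'=q'(\nu+\beta\chi^t)$.

**V.** $H=K+(\mu p_z+\mu_0)r^t+U/r^2$, *where $t\in\{2,-1\}$ and $U$ is one of*
$$(\beta p_z+\delta)f(\phi)\ \ (f\in\mathcal P\text{ or }f=0),\qquad\frac{\beta_1p_z+\delta_1}{\cos^2(n\phi/2)}+\frac{\beta_2p_z+\delta_2}{\sin^2(n\phi/2)}.$$

*In III and IV, either $V_1=\frac12\omega^2r^2$ and $\nu=a+q\omega$, or $V_1=\kappa/r$ and $\nu=a$.*

## Conclusions

We have classified the classical superintegrable systems of cylindrical type with a nonvanishing magnetic field, for polynomial integrals of all orders. Each has a first order integral and separates in the cylindrical coordinates. Cases D, E and F are never superintegrable.

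The systems of [7] fit into the list as follows.

- The constant field with an arbitrary potential $W(z)$ is family III with $\omega=a$.
- The field $B^x\propto y^{-3}$ and the system with a biquadratic potential lie in family V.
- The remaining systems with single-valued integrals $L^2+\ldots$ or $L_xp_y-L_yp_x+\ldots$ lie in families I and II.

The system of [7] with a logarithmic potential has an integral containing $\phi$ itself. That integral is not single-valued, and the Theorem shows that this system has no single-valued additional integral of any order.

We have not treated multivalued integrals or the quantum problem. Nor have we determined which members of the five families have a fifth independent integral.
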